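# Direct CP violation for $\bar B_s^0\to\phi\pi^+\pi^-$ from untagged data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct $CP$ asymmetry of $\bar B_s^0\to\rho(\omega)\phi\to\pi^+\pi^-\phi$ has so far been obtained from factorization models, which disagree, and its measurement has been thought to require flavour tagging. We show that it is an explicit function of ten untagged angular moments and the $\pi\pi$ phase shifts, at each dipion mass in the elastic region. The helicity of the final state replaces the tag. A twofold ambiguity remains, and we give conditions under which $\rho$–$\omega$ mixing removes it. The formula is exact, for arbitrary tree and penguin amplitudes, if the ratio of the two transverse helicity amplitudes is real, $CP$ symmetric and of modulus below one. If this condition is violated by an amount $\eta$, the error is at most $2\eta$, and the error bound is optimal to first order in $\eta$.

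## I. Introduction

Direct $CP$ violation needs two amplitudes that differ in both their weak and their strong phases. In $B$ decays to a pion pair, $\rho$–$\omega$ mixing supplies a strong phase that changes quickly with the dipion mass [1,2]. The decay $\bar B_s^0\to\phi\pi^+\pi^-$ is a natural place to use it, because the $\phi\rho^0$ amplitude contains no QCD penguin and its tree and electroweak penguin parts are comparable. LHCb has observed the decay and analysed its angular distribution in an untagged sample [3].

Li and Lü calculated the mass dependence of the asymmetry in leading-order perturbative QCD and found a maximum of $5.98\%$ near the $\omega$ [4]. For the $\rho$ contribution alone, a later four-body calculation gives $(21.8^{+2.7}_{-3.3})\%$ [5], and QCD factorization gives $(19^{+53}_{-61})\%$ [6]. All these values depend on the poorly known colour-suppressed tree amplitude.

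The asymmetry is also hard to measure. The final state is self-conjugate, so the rate difference multiplies $\cos\Delta m_st$. Time integration suppresses it by $1/(1+x_s^2)\approx1/700$. A time-dependent measurement needs a flavour tag, which at LHCb reduces the effective sample by more than a factor of ten [7]. Untagged samples are known to contain $CP$-odd interference terms [8–10]. The closest work to ours is that of Bhattacharya, Datta, Duraisamy and London [10], who list all coefficients of the angular distribution, including S waves. In their list the rate differences $|A_h|^2-|\bar A_h|^2$ occur only in terms that cancel without a tag.

In this paper we show that these rate differences can nevertheless be recovered from the terms that survive. This determines the function studied in Ref. [4] with no input for wave functions, Wilson coefficients, CKM phases or the strong phases of the weak decay. To our knowledge no such determination has been given before.

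We use three known ideas. The $V-A$ interaction correlates helicity with flavour [11,12], as exploited in radiative decays [13]. The elastic $\pi\pi$ phases are universal [14]. The motion of the S–P phase difference can resolve ambiguities in an angular analysis [15].

Section II describes the amplitudes and the assumptions. Section III gives the formula and its derivation. Sections IV and V contain the inputs and a numerical illustration, and Sec. VI is a summary. The angular weight functions are listed in the Appendix.

## II. The framework

Let $s$ be the squared dipion mass, $\theta$ and $\theta_K$ the helicity angles of the pion pair and of $\phi\to K^+K^-$, and $\Phi$ the angle between the decay planes. We keep the S and P waves of the pion pair and treat the $\phi$ as an isolated resonance. We take $|q/p|=1$ and equal production of $B_s$ and $\bar B_s$.

The $\bar B_s$ and $B_s$ amplitudes at the same point of phase space form a vector in a two-dimensional flavour space,

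$$\mathbf A=\cos\theta_K\,(u_S+\sqrt3\cos\theta\,u_0)+\tfrac{\sqrt3}{2}\sin\theta_K\sin\theta\,(u_-e^{-i\Phi}+u_+e^{i\Phi}),\tag{1}$$

$$u_S=\binom{S}{-\bar S},\quad u_0=\binom{H_0}{\bar H_0},\quad u_-=\binom{H_-}{\bar H_+},\quad u_+=\binom{H_+}{\bar H_-}.\tag{2}$$

Here $S$ and $H_a$ are the S-wave and P-wave helicity amplitudes of the $\bar B_s$. A bar denotes the $CP$ conjugate, with the mixing phase absorbed. Since $CP$ reverses helicity, $\bar H_-$ appears in $u_+$. The asymmetry of Ref. [4] is

$$A_{CP}(s)=\frac{\sum_{a}\left(|H_a|^2-|\bar H_a|^2\right)}{\sum_{a}\left(|H_a|^2+|\bar H_a|^2\right)},\qquad a=0,+,-.\tag{3}$$

The mass eigenstates decay with amplitudes $A_{L,H}=(\mathbf A_1\pm\mathbf A_2)/\sqrt2$. The untagged rate is $e^{-\Gamma_Lt}|A_L|^2+e^{-\Gamma_Ht}|A_H|^2$. We integrate it over time with the weight

$$w(t)=2-\frac{\Gamma_L\Gamma_H}{\Gamma_s}\,t,\qquad \Gamma_s=\tfrac12(\Gamma_L+\Gamma_H).\tag{4}$$

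Both exponentials integrate to $1/\Gamma_s$, so the result is $|\mathbf A|^2/\Gamma_s$. The width difference drops out exactly, and the oscillations need not be resolved.

With $(u,v)=u^\dagger v$, Eq. (1) gives

$$\begin{aligned}|\mathbf A|^2={}&\cos^2\theta_K\left[M_S+2\sqrt3\,Y\cos\theta+3M_0\cos^2\theta\right]\\&+\tfrac34\sin^2\theta_K\sin^2\theta\left[M_T+2\,\mathrm{Re}(X_2e^{-2i\Phi})\right]\\&+\sqrt3\sin\theta_K\cos\theta_K\sin\theta\;\mathrm{Re}\left[(X_S+\sqrt3X_0\cos\theta)e^{-i\Phi}\right].\end{aligned}\tag{5}$$

The measurable moments, ten real numbers at each $s$, are

$$\begin{gathered}M_S=|u_S|^2,\quad M_0=|u_0|^2,\quad M_T=|u_-|^2+|u_+|^2,\quad Y=\mathrm{Re}\,(u_S,u_0),\\X_2=(u_+,u_-),\qquad X_j=(u_j,u_-)+(u_+,u_j)\quad(j=S,0).\end{gathered}\tag{6}$$

The $B_s$ and the $\phi$ are isoscalars, and the weak Hamiltonian has $\Delta I\le1$. The pion pair therefore has $I=0$ in the S wave and $I=1$ in the P wave. We neglect $\phi\pi$ rescattering, which is OZI suppressed, and multipion inelasticity. On an interval $[4m_\pi^2,s_1]$ below the $K\bar K$ threshold, the amplitudes then have the Omnès form [14]

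$$u_S=W_0e^{i\delta_0}q_S(s),\qquad u_a=W_1e^{i\delta_1}q_a(s).\tag{7}$$

The $\delta_\ell$ are the $\pi\pi$ phase shifts. The $W_\ell$ are known positive functions, containing the moduli of the Omnès functions and the threshold factors.

The vectors $q$ have no two-pion cut. We assume only that their components belong to the class $\mathcal M$ of functions meromorphic in a fixed connected neighbourhood of $[4m_\pi^2,s_1]$, symmetric about the real axis. This allows polynomials of any degree, the photon pole and, in the P wave, the $\omega$ pole. For $f\in\mathcal M$ we write $f^\#(s)=f(s^*)^*$, which also lies in $\mathcal M$.

Finally we quantify the helicity selection rule. We define a real number $\kappa$, with $|\kappa|<1$, from the data by

$$\frac{\kappa}{1+\kappa^2}=\frac{\mathrm{Re}\,X_2}{M_T},\tag{8}$$

and set

$$v_-=u_--\kappa u_+\equiv h\binom{1}{\eta_1},\qquad v_+=u_+-\kappa u_-\equiv\bar h\binom{\eta_2}{1}.\tag{9}$$

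Explicitly, $h=H_--\kappa H_+$ and $\eta_1=(\bar H_+-\kappa\bar H_-)/h$, while $\bar h$ and $\eta_2$ follow by exchanging barred and unbarred amplitudes. We assume $h\bar h\ne0$, and we let $\eta\le1$ be an upper bound on $|\eta_1|$ and $|\eta_2|$.

Suppose that $H_+/H_-=\bar H_+/\bar H_-=\kappa_0$, with $\kappa_0$ real and $|\kappa_0|<1$. Then $X_2/M_T=\kappa_0/(1+\kappa_0^2)$, so $\kappa=\kappa_0$ and $\eta_1=\eta_2=0$. The approximation $H_+=0$ used in Ref. [6] is a special case.

In the Standard Model $H_+/H_-$ is of order $\Lambda/m_b$, about $0.1$ [11,12]. Its common real part is removed by Eq. (9), and only the remainder contributes to $\eta$. We therefore expect $\eta\lesssim0.1$, but we keep $\eta$ as a parameter.

## III. $CP$ violation in the $\bar B_s^0\to\rho(\omega)\phi\to\pi^+\pi^-\phi$ decay process

### A. Formalism

Let $\Delta=\delta_1-\delta_0$. The two S–P moments can be decomposed as

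$$\frac{2Y}{W_0W_1}=e^{i\Delta}f_0+e^{-i\Delta}f_0^\#,\qquad\frac{X_S}{W_0W_1}=e^{i\Delta}f_-+e^{-i\Delta}f_+^\#,\qquad f_a\in\mathcal M.\tag{10}$$

We show below that this decomposition is unique. From it we form

$$\begin{gathered}n_a=\frac{W_0W_1e^{i\Delta}f_a}{\sqrt{M_S}},\qquad m_0=M_0-|n_0|^2,\\x_0=X_0-n_0^*n_--n_+^*n_0,\qquad x_2=X_2-n_+^*n_-.\end{gathered}\tag{11}$$

We work at masses where $M_S>0$ and $m_0>0$. Let $k_-$ and $k_+^*$ be the two roots of

$$z^2-\frac{x_0}{\sqrt{m_0}}\,z+x_2=0.\tag{12}$$

**(i) Reconstruction.** For one of the two assignments of the roots, and up to a common unitary transformation,

$$u_S=\binom{\sqrt{M_S}}{0},\qquad u_0=\binom{n_0}{\sqrt{m_0}},\qquad u_\pm=\binom{n_\pm}{k_\pm}.\tag{13}$$

Both assignments reproduce all ten moments. This statement does not use the helicity rule.

**(ii) The asymmetry.** Insert Eq. (13), with the correct assignment, into $v_\mp=u_\mp-\kappa u_\pm$ and into

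$$\boxed{\;\hat A_{CP}=\frac{1}{M_0+M_T}\sum_{a=0,\pm}\left[\frac{|(v_-,u_a)|^2}{|v_-|^2}-\frac{|(v_+,u_a)|^2}{|v_+|^2}\right].\;}\tag{14}$$

Then $\hat A_{CP}=A_{CP}$ if $\eta=0$. In general,

$$|\hat A_{CP}-A_{CP}|\le\frac{2\eta}{1+\eta^2}\left(b_\perp+\eta|A_{CP}|\right)\le2\eta.\tag{15}$$

The quantity $b_\perp=(b_1^2+b_2^2)^{1/2}$ is defined by the flavour density matrix

$$\varrho=\frac{\sum_{a=0,\pm}u_au_a^\dagger}{M_0+M_T}=\tfrac12(1+\vec b\cdot\vec\tau),\qquad|\vec b|\le1,\qquad b_3=A_{CP},\tag{16}$$

where $\vec\tau$ are the Pauli matrices. Up to signs, $b_1$ and $b_2$ are the usual coefficients of $\sinh(\Delta\Gamma_st/2)$ and $\sin\Delta m_st$.

**(iii) Optimality.** No function of the untagged moments has a smaller worst-case error than Eq. (15), to first order in $\eta$. Without a restriction on $\eta_{1,2}$, even the full time-dependent untagged distribution leaves the sign of $A_{CP}$ undetermined.

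**(iv) Choice of the root.** Define

$$\sigma_\pm=\frac{1+\kappa^2}{1-\kappa^2}\;\frac{\left(|n_-|^2-|n_+|^2\right)\pm\left(|k_-|^2-|k_+|^2\right)}{M_T}.\tag{17}$$

Exchanging the roots exchanges $\sigma_+$ and $\sigma_-$. For the correct assignment,

$$|\sigma_+-A_T|\le\tfrac12\eta^2,\qquad|\sigma_--A_S|\le2\eta,\tag{18}$$

where

$$A_T=\frac{|h|^2-|\bar h|^2}{|h|^2+|\bar h|^2},\qquad A_S=\frac{|S|^2-|\bar S|^2}{|S|^2+|\bar S|^2}$$

are the transverse and S-wave asymmetries.

This is where $\rho$–$\omega$ mixing enters. The $\omega$ has spin one, so it can make $A_T$ vary within a few MeV but cannot do so for $A_S$. The wrong root would put this structure into the S wave.

More precisely, consider a window around the $\omega$ in which the roots are distinct, so that each assignment extends by continuity. Let "osc" denote the maximum minus the minimum over the window. By Eq. (18), the correct assignment has $\mathrm{osc}\,\sigma_-\le\mathrm{osc}\,A_S+4\eta$. The wrong one violates this inequality whenever

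$$\mathrm{osc}\,A_T>\mathrm{osc}\,A_S+4\eta+\eta^2.\tag{19}$$

Alternatively, if a bound $|A_S|\le a_S$ is available, the wrong root is excluded at any mass where

$$|A_T|>a_S+2\eta+\tfrac12\eta^2.\tag{20}$$

### B. Calculation details

*Uniqueness of Eq. (10).* Equation (7) gives $(u_S,u_a)=W_0W_1e^{i\Delta}f_a$ with $f_a=q_S^\#\cdot q_a\in\mathcal M$. Together with Eq. (6), this shows that the decomposition exists.

Suppose there were two. Their difference would give $e^{i\Delta}f+e^{-i\Delta}g=0$ on an interval, with $f,g\in\mathcal M$ not both zero. Then $f\not\equiv0$ and

$$e^{2i\Delta}=-g/f.\tag{21}$$

The left side is a ratio of elastic $S$-matrix elements, which are analytic along the elastic interval. Equation (21) therefore continues down to threshold.

Let $p_\pi=(s/4-m_\pi^2)^{1/2}$. The right side is meromorphic in $s$ at threshold, so its expansion contains only even powers of $p_\pi$. The left side is

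$$e^{2i\Delta}=1-2ia_0^0\,p_\pi/m_\pi+O(p_\pi^2),$$

with the scattering length $a_0^0=0.220\pm0.005$ [16]. Since $a_0^0\ne0$, this is a contradiction. Hence the $f_a$ are unique, and

$$n_a=(u_S,u_a)/\sqrt{M_S}.\tag{22}$$

When the $f_a$ are expanded in a finite basis, Eq. (10) is a linear fit with a unique solution.

*Derivation of (i).* Choose an orthonormal basis of flavour space whose first vector is $u_S/|u_S|$. By Eq. (22), the first component of $u_a$ is $n_a$. Call the second component $k_a$. Then $|k_0|^2=m_0$, and we fix the phase of the second basis vector so that $k_0=\sqrt{m_0}$.

The definitions of $X_0$ and $X_2$ now read

$$x_0=\sqrt{m_0}\,(k_-+k_+^*),\qquad x_2=k_-k_+^*.\tag{23}$$

These give the sum and product of the roots of Eq. (12). The only moment not yet used is $M_T$, which requires

$$|k_-|^2+|k_+|^2=M_T-|n_-|^2-|n_+|^2.\tag{24}$$

Equations (23) and (24) are symmetric under $k_-\leftrightarrow k_+^*$, which proves (i). Equation (24) is an additional test of the assumptions (1) and (7).

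*Derivation of (ii).* Equation (14) contains only inner products, so we may evaluate it in the true flavour basis. The projectors on $v_\mp$ are $\frac12(1+\vec m_\mp\cdot\vec\tau)$, with

$$\vec m_-=\frac{(2\,\mathrm{Re}\,\eta_1,\;2\,\mathrm{Im}\,\eta_1,\;1-|\eta_1|^2)}{1+|\eta_1|^2},\qquad\vec m_+=\frac{(2\,\mathrm{Re}\,\eta_2,\;-2\,\mathrm{Im}\,\eta_2,\;|\eta_2|^2-1)}{1+|\eta_2|^2}.\tag{25}$$

Therefore $\hat A_{CP}=\frac12\vec b\cdot(\vec m_--\vec m_+)$. With $\zeta_j=\eta_j/(1+|\eta_j|^2)$ and $c_j=|\eta_j|^2/(1+|\eta_j|^2)$, this is the exact relation

$$\hat A_{CP}-A_{CP}=\mathrm{Re}\left[(b_1-ib_2)(\zeta_1-\zeta_2^*)\right]-(c_1+c_2)A_{CP}.\tag{26}$$

For $\eta\le1$ we have $|\zeta_j|\le\eta/(1+\eta^2)$ and $c_j\le\eta^2/(1+\eta^2)$. This gives the first inequality in Eq. (15). The second follows from $b_\perp+\eta|b_3|\le\sqrt{1+\eta^2}\,|\vec b|$.

Dropping the sum over $a$ gives the rate difference of each term separately. For $\eta=0$ the relative phases are also fixed. For example, $v_-=(h,0)^T$ and $v_+=(0,\bar h)^T$ imply

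$$\frac{\bar H_0/H_0}{\bar S/S}=-\frac{(v_+,u_0)\,(v_-,u_S)}{(v_-,u_0)\,(v_+,u_S)}.\tag{27}$$

The mixing-induced $CP$ phase of the longitudinal amplitude is thus determined relative to that of the S wave.

*Derivation of (iii).* Start from any set of amplitudes with $\eta_1=\eta_2=0$, and multiply all four vectors by the constant unitary matrix

$$U(\zeta)=\frac{1}{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\zeta^*\\\zeta&1\end{pmatrix}.\tag{28}$$

This preserves Eq. (7), every moment and $\kappa$. The new set has $\eta_1=\zeta$ and $\eta_2=-\zeta^*$, and its asymmetry is

$$\mathrm{tr}\,(U\varrho U^\dagger\tau_3)=\frac{(1-|\zeta|^2)\,b_3-2\,\mathrm{Re}[(b_1-ib_2)\zeta]}{1+|\zeta|^2}.\tag{29}$$

Take $\zeta=\pm\eta\,(b_1+ib_2)/b_\perp$. The two sets have identical moments, but their asymmetries differ by $4\eta b_\perp/(1+\eta^2)$. Any estimate is wrong by at least half of this for one of them, which matches Eq. (15) to first order in $\eta$.

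The matrix $U=\tau_1$ only changes the sign of $A_H$. It leaves the time-dependent untagged distribution unchanged and reverses $b_3$. This proves the second part of (iii).

*Derivation of (iv).* Equation (8) gives

$$V\equiv|v_-|^2+|v_+|^2=M_T\,\frac{(1-\kappa^2)^2}{1+\kappa^2}.$$

For any complex numbers $y_\pm$,

$$|y_--\kappa y_+|^2-|y_+-\kappa y_-|^2=(1-\kappa^2)\left(|y_-|^2-|y_+|^2\right).$$

We apply this identity to $n_\pm$ and to $k_\pm$. Let $\frac12(1+\vec e\cdot\vec\tau)$ be the projector on $u_S$, so that $e_3=A_S$. The squared components of $v_\pm$ parallel and orthogonal to $u_S$ are $\frac12|v_\pm|^2(1+\vec e\cdot\vec m_\pm)$ and $\frac12|v_\pm|^2(1-\vec e\cdot\vec m_\pm)$. Hence

$$\sigma_+=\frac{|v_-|^2-|v_+|^2}{V},\qquad\sigma_-=\frac{\vec e\cdot\left(|v_-|^2\vec m_--|v_+|^2\vec m_+\right)}{V}.\tag{30}$$

The first expression equals

$$\tanh\left[\ln\left|\frac{h}{\bar h}\right|+\frac12\ln\frac{1+|\eta_1|^2}{1+|\eta_2|^2}\right],$$

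while $A_T=\tanh\ln|h/\bar h|$. The slope of $\tanh$ is at most one, so $|\sigma_+-A_T|\le\frac12\ln(1+\eta^2)\le\frac12\eta^2$.

By Eq. (25), both $\vec m_-$ and $-\vec m_+$ lie within a distance $2\eta$ of $(0,0,1)$. The same holds for their weighted mean, so $|\sigma_--A_S|\le2\eta$. This proves Eq. (18). Equations (19) and (20) follow because the wrong root has $\sigma_-$ equal to the true $\sigma_+$.

## IV. Input parameters

The results of Sec. III need only the $\pi\pi$ phase shifts and the two $B_s$ widths. The following inputs are used only for the illustration in Sec. V.

We take the QCD factorization amplitudes of Ref. [6]. They have the form $P_a(1-r_ae^{-i\gamma})$, with $H_+=0$ and

$$r_0=0.39-0.13i,\qquad r_-=0.21+0.15i,\qquad|P_-/P_0|=0.43.\tag{31}$$

The uncertainties of the $r_a$ are comparable to their values or larger. We set $\gamma=66^\circ$. The resonance parameters are those of Ref. [4], which give $m_\omega\Gamma_\omega=6645\ \mathrm{MeV}^2$ and $f_\omega/f_\rho=0.91$.

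For the mixing amplitude we use $\widetilde\Pi_{\rho\omega}=-3500\ \mathrm{MeV}^2$ [17]. It can be checked against the measured $\mathcal B(\omega\to\pi^+\pi^-)\simeq1.5\%$ [18] through

$$\mathcal B(\omega\to\pi^+\pi^-)\simeq\left|\frac{\widetilde\Pi_{\rho\omega}}{m_\omega^2-m_\rho^2+im_\rho\Gamma_\rho}\right|^2\frac{\Gamma_\rho}{\Gamma_\omega}.\tag{32}$$

Our value gives $1.6\%$. The central value $(-4760-6180i)\ \mathrm{MeV}^2$ adopted in Ref. [4] would give $7.9\%$.

## V. The numerical results of $CP$ violation in $\bar B_s^0\to\rho^0(\omega)\phi\to\pi^+\pi^-\phi$

We now check that the conditions of Sec. III hold for realistic amplitudes. Let $\xi=(s-m_\omega^2)/(m_\omega\Gamma_\omega)$. With the mixing formula of Refs. [2,4] and a tree ratio $t_\omega/t_\rho=f_\omega/f_\rho$,

$$H_a\propto P_a\left[(1+\beta\epsilon)-r_a(1+\epsilon)e^{-i\gamma}\right],\qquad\epsilon=-\frac{\epsilon_0}{\xi+i},\tag{33}$$

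where $\epsilon_0=(f_\omega/f_\rho)|\widetilde\Pi_{\rho\omega}|/(m_\omega\Gamma_\omega)=0.48$. We use $\beta=1/3$, the value for a pure electroweak penguin. QCD penguins and $\omega$–$\phi$ mixing would change it.

Let $R_1$ and $R_2$ be the averages of $r_a$ and $|r_a|^2$ with weights $|P_a|^2$, and let

$$G=1+(\xi-\epsilon_0)(\xi-\beta\epsilon_0)+i\epsilon_0(1-\beta).$$

Equation (3) becomes

$$A_{CP}=\frac{-2\sin\gamma\;\mathrm{Im}(R_1G)}{1+(\xi-\beta\epsilon_0)^2-2\cos\gamma\,\mathrm{Re}(R_1G)+R_2\left[1+(\xi-\epsilon_0)^2\right]}.\tag{34}$$

The inputs give $R_1=0.362-0.087i$ and $R_2=0.153$. The same formula with $r_-$ alone gives $A_T$. We obtain

$$A_{CP}=\frac{0.158\,\xi^2-0.101\,\xi-0.041}{0.859\,\xi^2-0.279\,\xi+0.874},\qquad A_T=\frac{-0.274\,\xi^2+0.175\,\xi-0.418}{0.896\,\xi^2-0.275\,\xi+0.963}.\tag{35}$$

Away from the $\omega$, $A_{CP}$ tends to $18\%$, in agreement with Ref. [6]. It falls to $-7\%$ about $1$ MeV above $m_\omega$. This variation of 25 percentage points is about four times the maximum found in Ref. [4]. It is only an illustration, given the uncertainties of $r_a$ and $\beta$, but it shows that $5.98\%$ should not be read as an upper limit.

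The transverse asymmetry ranges from $-44\%$ to $-29\%$ within $-1\le\xi\le3$, a window of 17 MeV. For constant $A_S$, Eq. (19) then selects the root if $\eta\le0.035$. For $\eta\le0.1$, Eq. (20) selects it under the mild condition $|A_S|<0.23$. For comparison, Ref. [5] finds an asymmetry of about $5\%$ in $\phi f_0(980)$.

For a $CP$-conserving S wave, $\bar S=S$, we have $|k_-/k_+|=|H_-/\bar H_-|$. This lies between $0.62$ and $0.74$, so the roots of Eq. (12) are distinct. We also have

$$\frac{|n_0|}{\sqrt{M_0}}=\frac{|H_0-\bar H_0|}{\sqrt{2M_0}}=\begin{cases}0.41&\text{away from the }\omega,\\0.45&\text{at }s=m_\omega^2.\end{cases}\tag{36}$$

Thus $m_0>0$, and the $CP$-odd projection $n_0$ is large. The LHCb fit [3] omitted the corresponding moment $Y$ on the assumption of $CP$ conservation. A future fit should retain it, together with the full complex $X_S$ and $X_0$.

## VI. Summary and conclusion

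We have shown that the direct $CP$ asymmetry of $\bar B_s^0\to\rho(\omega)\phi\to\pi^+\pi^-\phi$ is fixed by untagged data. The S–P phase motion and one quadratic equation determine the amplitudes up to a rotation in flavour space and a choice of root. The helicity rule identifies the flavours, and $\rho$–$\omega$ mixing selects the root under condition (19).

The result, Eq. (14), holds for arbitrary tree and penguin amplitudes, including $\omega$–$\phi$ mixing and new weak phases. Its error obeys Eq. (15), which is optimal to first order in $\eta$. For $\eta=0.1$ the worst case is $\pm0.2$, compared with about $\pm0.6$ for the QCD factorization prediction.

Equation (14) is a determination from data, not a first-principles prediction, and we have not derived the size of $\eta$. Equation (15) does not include experimental errors or violations of Eqs. (1) and (7), such as a $K^+K^-$ S wave or a $\pi\pi$ D wave. Statistical errors will grow when the two roots are close, or when many basis functions are needed in Eq. (10). We have made no sensitivity study, so the precision relative to a tagged analysis remains to be established.

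## Appendix: Related functions defined in the text

For a function $F$ of the angles, define

$$\langle F\rangle=\frac{3}{8\pi}\int F\,|\mathbf A|^2\,d\cos\theta\,d\cos\theta_K\,d\Phi.$$

Up to a common normalization, this is the efficiency-corrected sum of $w(t)F$ over untagged events in a bin of $s$. With $L=\frac12(5\cos^2\theta_K-1)$ and $E=\sin\theta_K\cos\theta_K\sin\theta\,e^{i\Phi}$, integration of Eq. (5) gives

$$\begin{gathered}M_S=\tfrac34\langle L\,(3-5\cos^2\theta)\rangle,\qquad M_0=\tfrac54\langle L\,(3\cos^2\theta-1)\rangle,\qquad M_T=\langle1-L\rangle,\\Y=\tfrac{\sqrt3}{2}\langle\cos\theta\rangle,\qquad X_2=\langle e^{2i\Phi}\rangle,\qquad X_S=\tfrac{5\sqrt3}{2}\langle E\rangle,\qquad X_0=\tfrac{25}{2}\langle E\cos\theta\rangle.\end{gathered}$$

## References

[1] R. Enomoto and M. Tanabashi, Phys. Lett. B 386, 413 (1996).

[2] S. Gardner, H. B. O'Connell and A. W. Thomas, Phys. Rev. Lett. 80, 1834 (1998).

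[3] LHCb Collaboration, arXiv:1610.05187.

[4] S.-T. Li and G. Lü, arXiv:1904.11824.

[5] D.-C. Yan, Y. Yan and Z. Rui, arXiv:2404.19198.

[6] L. Hofer, D. Scherer and L. Vernazza, arXiv:1011.6319.

[7] LHCb Collaboration, arXiv:2508.20180.

[8] R. Fleischer and I. Dunietz, Phys. Rev. D 55, 259 (1997).

[9] S. Gardner, arXiv:hep-ph/0203152; S. Gardner and J. Tandean, arXiv:hep-ph/0308228.

[10] B. Bhattacharya, A. Datta, M. Duraisamy and D. London, arXiv:1306.1911.

[11] J. G. Körner and G. R. Goldstein, Phys. Lett. B 89, 105 (1979); A. L. Kagan, Phys. Lett. B 601, 151 (2004).

[12] M. Beneke, J. Rohrer and D. Yang, arXiv:hep-ph/0512258.

[13] D. Atwood, M. Gronau and A. Soni, Phys. Rev. Lett. 79, 185 (1997).

[14] J. T. Daub, C. Hanhart and B. Kubis, arXiv:1508.06841; L. A. Heuser et al., arXiv:2607.25764.

[15] Y. Xie, P. Clarke, G. Cowan and F. Muheim, JHEP 09 (2009) 074.

[16] G. Colangelo, J. Gasser and H. Leutwyler, Nucl. Phys. B 603, 125 (2001).

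[17] S. Gardner and H. B. O'Connell, Phys. Rev. D 57, 2716 (1998).

[18] Particle Data Group, Phys. Rev. D 110, 030001 (2024).
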